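# Chern–Simons Vortex Dynamics at Finite Mass and Finite Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortices in a three-dimensional $U(N)$ gauge theory feel a magnetic field on their moduli space if the theory has a Chern–Simons term, or a massive fermion that induces one. We compute this field for every rank and vortex number. For a fermion of arbitrary mass $m$ it is given by an exact spectral formula. The curvature of the index bundle, which for Abelian vortices is the Ricci form, is the limit $m\to0$. The Chern–Simons theory is the opposite limit, where the field has a closed expression in terms of the moduli space metric. We also find the field to all orders in the Chern–Simons level.

## 1. Introduction

The slow motion of BPS solitons reduces to mechanics on their moduli space [1]. For $k$ vortices in a $U(N)$ gauge theory [2], this space $\mathcal M$ is Kähler, with complex coordinates $Z^a$, $a=1,\dots,kN$. A Chern–Simons interaction of level $\kappa$ adds a term linear in the velocity,

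$$L=g_{a\bar b}\dot Z^a\dot{\bar Z}{}^{b}+\kappa\,\mathcal A(\dot Z),\qquad d\mathcal A=\Omega . \tag{1.1}$$

For Abelian vortices this term was studied in the pure Chern–Simons theory in [3], and in the Maxwell theory at small $\kappa$ by Kim and Lee [4].

Collie and Tong [5] proposed a geometric description of $\Omega$. They generated the Chern–Simons term from a fermion of mass $m\to\infty$ and argued that only its zero modes contribute. This makes $\Omega$ the trace of the curvature of the index bundle, and the Ricci form when $N=1$. Alqahtani and Speight [6] later showed that the Ricci form differs from the field of [4], and that the latter is singular where vortices coincide. The two-vortex Lagrangian of the pure Chern–Simons theory has recently been computed numerically [7].

Here we keep every fermion mode and hold the mass finite. For all $k$ and $N$, the induced field is

$$\Omega_m=\Omega_0-2i\,\partial\bar\partial\left[\mathrm{Tr}\,\operatorname{arcsinh}\frac{|m|}{\sqrt{\Delta_2}}-\mathrm{Tr}\,\operatorname{arcsinh}\frac{|m|}{\sqrt{\Delta_0}}\right]. \tag{1.2}$$

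In this formula $\Omega_0$ is the form of [5], the derivatives act on $\mathcal M$, and $\Delta_0,\Delta_2$ are two Schrödinger operators in the vortex background. The Collie–Tong form is therefore exact for a *light* fermion. For a heavy fermion we find

$$\Omega_\infty=\frac{e^2}{4\pi}\left(\mathcal L_\xi\,\omega-\omega\right), \tag{1.3}$$

where $e$ is the gauge coupling, $\omega$ is the Kähler form, and $\xi$ is the holomorphic vector field on $\mathcal M$ induced by dilations of the plane.

We then return to the classical Yang–Mills–Chern–Simons theory and obtain its magnetic field with no expansion in $\kappa$:

$$\Omega=\frac1{4\pi}\int_{\mathbb C}\mathrm{Tr}\,\mathbb F\wedge\mathbb F-\frac{i}{2\pi}\,\partial\bar\partial\int d^2x\ \mathrm{Tr}\,\phi^2 . \tag{1.4}$$

Here $\mathbb F$ is the curvature of the universal bundle and $\phi$ is the adjoint scalar. At small $\kappa$ this reduces to (1.3).

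Our tools come from the theory of determinant line bundles [8]. The key identity is a resolvent version of the double transgression formula of Bismut, Gillet and Soulé [9], which we derive for vortices on the plane. The frequency average that introduces the mass is familiar from fractional fermion number [10]. Berry phases of massive fermions were related to determinant lines and superconnections in [11], and Quillen metrics on vortex moduli spaces were studied in [12]. We also use a formula for $\omega$ due to Perutz and Baptista [13]. To our knowledge (1.2) is new, as are (1.3) and (1.4) for non-Abelian multi-vortices.

Section 2 sets up the vortices and their universal bundle. Section 3 derives (1.2), and Section 4 derives (1.3) and (1.4). Section 5 contains examples, including the cyclotron spectrum of coincident non-Abelian vortices.

## 2. Vortices and the Universal Bundle

We use the model of [5], with the spatial orientation reversed so that vortices have positive flux. Up to an orientation sign, $\Omega$ is the form called $\mathcal F$ there. The fundamental scalars form an $N\times N$ colour-flavour matrix $q$, and

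$$\begin{aligned}\mathcal L=\mathrm{Tr}\Big[&-\frac1{2e^2}F_{\mu\nu}F^{\mu\nu}+\frac{\kappa}{4\pi}\epsilon^{\mu\nu\rho}\Big(A_\mu\partial_\nu A_\rho-\frac{2i}3A_\mu A_\nu A_\rho\Big)+\frac1{e^2}(D_\mu\phi)^2\\&+D_\mu q^\dagger D^\mu q-q^\dagger\phi^2q-\frac{e^2}4\Big(qq^\dagger-\frac{\kappa\phi}{2\pi}-v^2\Big)^2\Big].\end{aligned}\tag{2.1}$$

Here $D_\mu=\partial_\mu-iA_\mu$ and $\epsilon^{012}=1$. Write $z=x^1+ix^2$, $B=F_{12}$ and $E_i=F_{0i}$. Static BPS vortices have $A_0=\phi$ and $\int\mathrm{Tr}\,B=2\pi k$, and they obey

$$D_{\bar z}q=0,\qquad \frac2{e^2}B+qq^\dagger-v^2=\frac{\kappa\phi}{2\pi},\qquad \frac2{e^2}D_i^2\phi-\{\phi,qq^\dagger\}=\frac{\kappa B}{2\pi}. \tag{2.2}$$

When $\kappa=0$ we have $\phi=0$.

In a holomorphic frame $q$ is the moduli matrix [14, 15]. It is polynomial in $z$ and holomorphic in the $Z^a$, and its determinant has degree $k$. The gauge field is encoded in a Hermitian metric $h$, with respect to which adjoints are taken. The Chern connection of $h$ has components along both the plane and $\mathcal M$:

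$$D_z=\partial_z+h^{-1}\partial_zh,\quad D_{\bar z}=\partial_{\bar z},\qquad \nabla_a=\partial_a+h^{-1}\partial_ah,\quad\nabla_{\bar a}=\partial_{\bar a}.$$

This is the universal connection on $\mathbb C\times\mathcal M$. Its curvature $\mathbb F$, normalized so that $\mathbb F_{12}=B$, has type $(1,1)$.

As in any moduli space calculation, we take a smooth family of solutions as given. We assume that $q^\dagger q-v^2$ and $\phi$ decay exponentially together with their derivatives, locally uniformly on $\mathcal M$. For the existence theory at $N=1$, $\kappa=0$, see [16]. Far from the cores we use the columns of $q$ as a frame. Then $h\to v^2$, all components of $\mathbb F$ decay, and integration by parts produces no boundary terms.

Every two-form on $\mathcal M$ that we meet has type $(1,1)$. It is therefore enough to work on a holomorphic curve with coordinate $Z$. Define

$$\delta q=\nabla_Zq,\qquad b=2[\nabla_Z,D_{\bar z}],\qquad\Theta=[\nabla_Z,\nabla_{\bar Z}],$$

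and note that $B=2[D_z,D_{\bar z}]$. Holomorphy of $q$ and the Bianchi identity give

$$2D_{\bar z}\delta q=-bq,\qquad\nabla_{\bar Z}\delta q=-\Theta q,\qquad\nabla_ZB=D_zb,\qquad\nabla_{\bar Z}b=2D_{\bar z}\Theta. \tag{2.3}$$

In this notation,

$$\int_{\mathbb C}\mathrm{Tr}\,\mathbb F\wedge\mathbb F=\int d^2x\ \mathrm{Tr}\,(2B\Theta-b^\dagger b)\ i\,dZ\wedge d\bar Z. \tag{2.4}$$

For a moving vortex we take $A_0$ to be $\phi$ plus the universal connection along the path. Then

$$D_0q=\dot Z\,\delta q-i\phi q,\qquad E_1+iE_2=i\dot Z\,b-2D_{\bar z}\phi. \tag{2.5}$$

At $\kappa=0$, applying $\nabla_Z$ to the second equation in (2.2) gives

$$\frac2{e^2}D_zb+\delta q\,q^\dagger=0, \tag{2.6}$$

so this choice of $A_0$ solves Gauss' law, as is known from [14]. The metric and Kähler form are

$$g_{Z\bar Z}=\int d^2x\ \mathrm{Tr}\Big(\frac{b^\dagger b}{e^2}+\delta q^\dagger\delta q\Big),\qquad\omega=i\,g_{Z\bar Z}\,dZ\wedge d\bar Z. \tag{2.7}$$

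## 3. Integrating Out a Fermion of Finite Mass

In this section the bare level is zero, and $\kappa=-\frac12\operatorname{sign}(m)$ denotes the level that one heavy fermion would induce. For several copies of the matter below, the one-loop contributions add. The motion is always slow compared with the gap $|m|$.

### 3.1 The Massive Multiplets

To the $\mathcal N=2$ completion of (2.1), in which the columns of $q$ lie in chiral multiplets $Q_i$, we add an anti-fundamental chiral multiplet $\tilde Q$ and $N$ neutral ones $S^i$. They have opposite real masses of size $|m|$ and a superpotential $y\,\tilde QQ_iS^i$, with $y>0$.

For $N=1$ and $y=e$ this is the mass-deformed $\mathcal N=4$ model of [5]. For $N>1$ that paper used $N$ anti-fundamentals and one neutral field. We make the opposite choice because it leaves a gap in every component, even at $m=0$.

Let $(\eta_0,\eta_1)$ be the neutral spinors, and let $(\chi_1,\chi_2)$ be the conjugate of the fermion in $\tilde Q$. We call the subscript the *degree*, and define an operator that raises it by one:

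$$\mathcal Q\,\eta_0=(2\partial_{\bar z}\eta_0,\ yq\eta_0),\qquad\mathcal Q\,(\eta_1,\chi_1)=yq\eta_1-2D_{\bar z}\chi_1,\qquad \mathcal Q\,\chi_2=0. \tag{3.1}$$

The equation $D_{\bar z}q=0$ says that $\mathcal Q^2=0$. The Dirac Hamiltonian is

$$H=\mathcal D+m\gamma,\qquad\mathcal D=\mathcal Q+\mathcal Q^\dagger,$$

where $\gamma=+1$ in degree one and $\gamma=-1$ in degrees zero and two. We write $\mathrm{Str}=-\mathrm{Tr}\,\gamma$, and $\mathrm{str}$ for the corresponding trace over matrix indices.

We have $\mathcal D^2=-D_i^2+W$, where $W$ is a matrix potential that preserves the degree. Its diagonal entries are $y^2q^\dagger q$ on $\eta_0$ and $\eta_1$, $\,y^2qq^\dagger-B$ on $\chi_1$, and $y^2qq^\dagger+B$ on $\chi_2$. The blocks of degree zero and two are the operators in (1.2):

$$\Delta_0=-\partial_i^2+y^2q^\dagger q,\qquad\Delta_2=-D_i^2+B+y^2qq^\dagger. \tag{3.2}$$

They equal $\mathcal Q^\dagger\mathcal Q$ and $\mathcal Q\mathcal Q^\dagger$, and their continuous spectra start at $y^2v^2$. A null vector of either would be annihilated by $q$ or $q^\dagger$. Since these are invertible away from finitely many points, both operators are strictly positive.

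The zero modes of $\mathcal D$ thus lie in degree one and are separated from the rest of the spectrum. There are $k$ of them, since $\mathrm{Str}\,e^{-u\mathcal D^2}=-\frac1{4\pi}\int\mathrm{str}\,W=-k$. They span the index bundle, whose projector we call $P$.

The scalars in $S^i$ and $\tilde Q$ have squared frequencies $\Delta_0+m^2$ and $\Delta_2+m^2$. Their vacuum wavefunctional is a positive Gaussian, so it has no Berry phase (compare [17]). The total zero-point energy is $\frac12\mathrm{Str}\sqrt{\mathcal D^2+m^2}=-\frac12k|m|$. This is constant on $\mathcal M$, and it explains the ordering prescription adopted in [5]. The one-loop term linear in the velocity comes entirely from the Dirac sea.

### 3.2 The Berry Curvature of the Dirac Sea

A filled level contributes $i\langle n|\nabla n\rangle$ to the worldline Lagrangian. With symmetric ordering, each level is weighted by $-\frac12\operatorname{sign}E_n$. Put $\mathsf S=\operatorname{sign}H$, $\alpha=[\nabla,\mathcal D]$ and $G=(H-i\nu)^{-1}$. The curvature of the resulting connection is

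$$\kappa\,\Omega_m=-\frac i2\mathrm{Tr}\Big(\mathsf S\,\nabla^2+\frac14\mathsf S\,\nabla\mathsf S\wedge\nabla\mathsf S\Big)=-\frac i{2\pi}\int d\nu\ \mathrm{Tr}\Big(G\,\nabla^2-\frac12G^2\alpha\wedge G\alpha\Big), \tag{3.3}$$

where $\nabla^2=\Theta\,dZ\wedge d\bar Z$ acts on the $\chi$'s. The two forms agree in an eigenbasis of $H$, because

$$\frac1\pi\int\frac{d\nu}{(E_n-i\nu)^2(E_l-i\nu)}=-\frac{\operatorname{sign}E_n-\operatorname{sign}E_l}{(E_n-E_l)^2}.$$

The second form is the sum of the one-loop tadpole and two-point diagrams, and we take it as the definition. We add the integrands at $\pm\nu$ first, and take spinor traces before spatial ones. This is the parity-symmetric prescription. A different one would add a bare Chern–Simons term.

Let $s=m^2+\nu^2$ and $R=(\mathcal D^2+s)^{-1}$. Then $G=(\mathcal D+m\gamma+i\nu)R$ and $G^2=R+2i\nu GR$. Operators that anticommute with $\gamma$ are traceless, and $\mathrm{Tr}(R\alpha\wedge R\alpha)=0$ by cyclicity. It follows that

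$$\mathrm{Tr}(G^2\alpha\wedge G\alpha)=-m\,\mathrm{Tr}(\gamma R\alpha\wedge R\alpha)+2i\nu\,\mathrm{Tr}(GR\alpha\wedge G\alpha).$$

The last trace is even in $\nu$, since its odd part is $i\nu m\,\mathrm{Tr}(R^2\alpha\wedge\gamma R\alpha+\gamma R^2\alpha\wedge R\alpha)=0$. That term therefore drops out of (3.3). Likewise, only $m\,\mathrm{Tr}(\gamma R\nabla^2)$ survives from the tadpole.

Because $\mathcal Q$ depends holomorphically on $Z$, we have $\alpha=\beta\,dZ+\beta^\dagger d\bar Z$ with $\beta=[\nabla_Z,\mathcal Q]$. Explicitly,

$$\beta\,\eta_0=(0,\ y\,\delta q\,\eta_0),\qquad\beta\,(\eta_1,\chi_1)=y\,\delta q\,\eta_1-b\chi_1 .$$

A $(2,0)$ component of (3.3) would be the trace of an operator that changes the degree, so there is none. We arrive at

$$\Omega_m=\int_{-\infty}^{\infty}\frac{d\nu}{\pi}\,\frac{|m|}{m^2+\nu^2}\ \rho(m^2+\nu^2)\ i\,dZ\wedge d\bar Z,\qquad\rho(s)=s\,\mathrm{Str}\,(R\beta^\dagger R\beta-R\Theta). \tag{3.4}$$

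To see that $\rho$ is finite, put $R_0=(-D_i^2+y^2v^2+s)^{-1}$. The spinor trace of $R_0\Theta$ vanishes, so

$$-\mathrm{Str}\,(R\Theta)=\mathrm{Str}\,\big(R_0(W-y^2v^2)R\,\Theta\big). \tag{3.5}$$

A resolvent times an exponentially decaying function is Hilbert–Schmidt in two dimensions. Both terms of $\rho$ are thus traces of products of two Hilbert–Schmidt operators.

### 3.3 Light and Heavy Fermions

The weight in (3.4) integrates to one. The limits $m\to0$ and $|m|\to\infty$ therefore select $\rho(0)$ and $\rho(\infty)$.

As $s\to0$ we have $R=P/s+O(1)$. Since $P\beta P=0$,

$$\rho(0)=\mathrm{Tr}\,P\big(\Theta+\beta\Delta_0^{-1}\beta^\dagger-\beta^\dagger\Delta_2^{-1}\beta\big).$$

Using $\nabla P=-\mathcal D^{-1}\alpha P-P\alpha\mathcal D^{-1}$, with the inverse taken on the non-zero modes, this says

$$\Omega_0=i\,\mathrm{Tr}\,(P\nabla^2+P\,\nabla P\wedge\nabla P). \tag{3.6}$$

This is the trace of the curvature of the index bundle.

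For $N=1$ and $y=e$, equations (2.3) and (2.6) show that $(\eta_1,\chi_1)=(-b/e,\delta q)$ is a zero mode, and its squared norm is (2.7). Its $\bar Z$ derivative is $-\mathcal Q\Theta/e$, which $P$ annihilates. The index bundle is then the tangent bundle with its Levi-Civita connection, and $\Omega_0$ is the Ricci form, as in [5].

As $s\to\infty$ the traces become local, with $s\int\frac{d^2p}{(2\pi)^2}(p^2+s)^{-2}=\frac1{4\pi}$. From (3.4) and (3.5),

$$\rho(\infty)=\frac1{4\pi}\int d^2x\ \mathrm{str}\,(\beta^\dagger\beta+W\Theta)=\frac1{4\pi}\int d^2x\ \mathrm{Tr}\,(2B\Theta-b^\dagger b).$$

All terms containing $y$ have cancelled. By (2.4),

$$\Omega_\infty=\frac1{4\pi}\int_{\mathbb C}\mathrm{Tr}\,\mathbb F\wedge\mathbb F. \tag{3.7}$$

### 3.4 The Exact Mass Dependence

Let $Y(u)=\mathrm{Tr}\,e^{-u\Delta_2}-\mathrm{Tr}\,e^{-u\Delta_0}$, defined by integrating the difference of the two heat kernels over the plane. The integral converges because both operators approach the same free operator exponentially fast. The function $Y$ decays exponentially at large $u$. At small $u$, the standard heat kernel coefficients [18] and the vortex equations give

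$$Y(u)=-\frac k2+\frac u{4\pi}\int d^2x\ \mathrm{Tr}\Big[y^2v^2B+\Big(\frac13-\frac{2y^2}{e^2}\Big)B^2\Big]+O(u^2). \tag{3.8}$$

Let $Y_*$ be its value at a reference point of $\mathcal M$, and define

$$\tau(s)=-\int_0^\infty\frac{du}u\,e^{-us}\,\big(Y(u)-Y_*(u)\big).$$

Up to a constant on $\mathcal M$, this is $\log\det(\Delta_2+s)-\log\det(\Delta_0+s)$. We claim that

$$\rho(s)=\rho(\infty)-\partial_Z\partial_{\bar Z}\,\tau(s). \tag{3.9}$$

We first give the algebra and then justify the traces. We use three facts: $R$ commutes with $\mathcal Q$ and $\mathcal Q^\dagger$; $\{\mathcal Q,\beta\}=0$; and $[\nabla_{\bar Z},\beta]=-[\Theta,\mathcal Q]$. The first derivative of $\tau$ is

$$\partial_Z\tau=\mathrm{Tr}_2(R\beta\mathcal Q^\dagger)-\mathrm{Tr}_0(R\mathcal Q^\dagger\beta)=\mathrm{Str}\,(R\beta\mathcal Q^\dagger),$$

where the subscripts indicate the degree. Differentiating again,

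$$\partial_{\bar Z}\partial_Z\tau=-\mathrm{Str}\big(R\{\mathcal Q,\beta^\dagger\}R\beta\mathcal Q^\dagger\big)-\mathrm{Str}\big(R[\Theta,\mathcal Q]\mathcal Q^\dagger\big)+\mathrm{Str}\,(R\beta\beta^\dagger).$$

In the first two terms we move $\mathcal Q$ next to $\mathcal Q^\dagger$, using the graded cyclicity of $\mathrm{Str}$, and then use $\mathcal D^2R=1-sR$. They become

$$\mathrm{Str}\,(R\beta^\dagger R\beta\,\mathcal D^2)=-\mathrm{Str}\,(R\beta\beta^\dagger)-s\,\mathrm{Str}\,(R\beta^\dagger R\beta),$$

$$-\mathrm{Str}\,(R\Theta\,\mathcal D^2)=-\mathrm{Str}\,\Theta+s\,\mathrm{Str}\,(R\Theta).$$

The three terms add up to $-\mathrm{Str}\,\Theta-\rho(s)$.

Some of these traces are ill-defined as they stand, so we apply the calculation to $\partial_s^2\tau$ instead. The term $\mathrm{Str}\,\Theta$ is then absent. Every other operator has order at most $-4$ and contains one of the decaying factors $\beta$, $\beta^\dagger$, $\Theta$. Such operators are trace class, and each step is valid. Hence $\rho+\partial_Z\partial_{\bar Z}\tau$ is an affine function of $s$.

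As $s\to\infty$, we have $\rho\to\rho(\infty)$, while $\partial_Z\partial_{\bar Z}\tau\to0$ by (3.8). The affine function is therefore the constant $\rho(\infty)$. This proves (3.9).

We now insert (3.9) into (3.4). The frequency average of $e^{-us}$ is $\operatorname{erfc}(|m|\sqrt u)$, so

$$\Omega_m=\Omega_\infty+\int_0^\infty\frac{du}u\,\operatorname{erfc}(|m|\sqrt u)\ i\partial\bar\partial Y=\Omega_0-i\partial\bar\partial\int_0^\infty\frac{du}u\,\operatorname{erf}(|m|\sqrt u)\,Y(u). \tag{3.10}$$

Both integrals converge. Finally,

$$\int_0^\infty\frac{du}u\operatorname{erf}(|m|\sqrt u)\,e^{-u\lambda}=2\operatorname{arcsinh}\frac{|m|}{\sqrt\lambda},$$

as one checks by differentiating with respect to $m$. The second expression in (3.10) is thus formula (1.2), and it defines the difference of traces there.

The correction to $\Omega_0$ is an exact form. The flux through any closed surface in $\mathcal M$ is therefore independent of $m$, and is given correctly by the index bundle.

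#### How the Non-Zero Modes Contribute

In [5] the two members of each pair of non-zero modes carry the same worldline connection, and they cancel for that reason. Their connections are in fact different. Let $\eta$ be a normalized eigenfunction of $\Delta_0$ with a simple isolated eigenvalue $\lambda$. Its partner is $\eta'=\mathcal Q\eta/\sqrt\lambda$. Since $\partial_Z\lambda=\langle\eta|\mathcal Q^\dagger\beta|\eta\rangle$,

$$i\langle\eta'|\nabla\eta'\rangle-i\langle\eta|\nabla\eta\rangle=\frac i2(\partial-\bar\partial)\log\lambda .$$

The eigenstates of energy $\pm\sqrt{m^2+\lambda}$ are real combinations of $\eta$ and $\eta'$, with $\langle\gamma\rangle=\pm m/\sqrt{m^2+\lambda}$. Together they add

$$-\frac{m}{2\sqrt{m^2+\lambda}}\,\frac i2(\partial-\bar\partial)\log\lambda=-\kappa\,i(\partial-\bar\partial)\operatorname{arcsinh}\frac{|m|}{\sqrt\lambda}$$

to the connection. The curvature of this one-form is exactly the corresponding term in (1.2). A pair decouples when $m^2\ll\lambda$, but not when $m^2\gg\lambda$.

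One might still hope for a cancellation between different pairs. We now exclude this for every $k\ge2$ and every $N$, taking $y=e$. From (3.8) and (3.10),

$$\Omega_m=\Omega_\infty-\frac5{24\pi m^2}\ i\partial\bar\partial\int d^2x\ \mathrm{Tr}\,B^2+O(m^{-4}). \tag{3.11}$$

Restrict to the Abelian vortices embedded in $U(N)$, which form a copy of $\mathbb C^k$, and set $e^2v^2=1$. There $0\le B\le\frac12$, so $\int B^2$ is bounded. If the $m^{-2}$ term vanished, Liouville's theorem would make $\int B^2$ constant. We show that it is larger for coincident vortices than for widely separated ones.

For $n$ coincident vortices, $\psi=\log(|q|^2/v^2)$ increases with the radius $r$ from $-\infty$ to $0$. It obeys $(r\psi')'=-2rB$ with $B=\frac12(1-e^\psi)$. Regard $p_n=r\psi'/2n$ and $r_n=r/n$ as functions of $\psi$. Then $p_n$ falls from one to zero, and

$$\frac{dp_n^2}{d\psi}=-Br_n^2,\qquad\frac{d\log r_n}{d\psi}=\frac1{2np_n},\qquad\int d^2x\,B^2=2\pi n\Big(\frac12-\int_0^{1/2}p_n\,dB\Big).$$

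For $n\ge2$, the difference $p_n^2-p_1^2$ tends to zero at both ends of the range. At a critical point where it is non-negative we have $r_n=r_1$, so its second derivative is $Br_1^2\,(1/p_1-1/(np_n))>0$. It therefore has no non-negative interior maximum, and $p_n<p_1$ throughout.

It follows that $\int B^2$ for $k$ coincident vortices exceeds $k$ times its value for a single vortex, which is its limit at large separation. So $\Omega_m$ depends on $m$.

## 4. The Chern–Simons Theory

### 4.1 All Orders in the Level

We now remove the extra multiplets and restore the bare Chern–Simons term, with $\kappa$ arbitrary. We evaluate (2.1) on a slowly moving family of solutions of (2.2), using (2.5). The static fields are stationary points of the action, so corrections to them of order $\dot Z$ affect the Lagrangian only at second order. The linear term is thus exact.

There are two contributions. The first is the Chern–Simons term of the universal connection. Since the exterior derivative of the Chern–Simons form is $\mathrm{Tr}\,\mathbb F\wedge\mathbb F$, it gives the magnetic field $\frac\kappa{4\pi}\int_{\mathbb C}\mathrm{Tr}\,\mathbb F\wedge\mathbb F$. The shift of $A_0$ by $\phi$ adds only the static term $\frac\kappa{2\pi}\mathrm{Tr}\,\phi B$.

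The second consists of the cross terms in $\mathrm{Tr}\,E_i^2/e^2$ and $|D_0q|^2$. The part of $D_iE_i$ linear in the velocity is $i\dot ZD_zb+\text{h.c.}$ After an integration by parts, the cross terms are

$$i\dot Z\int d^2x\ \mathrm{Tr}\,\phi\Big(\frac2{e^2}D_zb+\delta q\,q^\dagger\Big)+\text{c.c.}$$

At $\kappa\neq0$ the bracket does not vanish. By (2.3) it equals $\nabla_Z(2B/e^2+qq^\dagger)$, and by (2.2) this is $\kappa\nabla_Z\phi/2\pi$. The cross terms therefore define the one-form

$$\frac\kappa{4\pi}\,i(\partial-\bar\partial)\int d^2x\ \mathrm{Tr}\,\phi^2 .$$

Its exterior derivative is $-\frac\kappa{2\pi}\,i\partial\bar\partial\int\mathrm{Tr}\,\phi^2$. Adding the two contributions gives (1.4).

The exact magnetic field is thus a closed $(1,1)$-form on any smooth family of the kind described in Section 2. At small level, $\phi=O(\kappa)$ and $h$ changes at order $\kappa^2$, so

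$$\Omega=\Omega_\infty+O(\kappa^2).$$

The classical calculation agrees with the heavy fermion limit (3.7), including the normalization. We have not determined the correction to the metric at finite $\kappa$.

### 4.2 The Magnetic Field from the Metric

It remains to evaluate (3.7) on the $\kappa=0$ vortices. By (2.3),

$$\partial_Z\partial_{\bar Z}\mathrm{Tr}\,q^\dagger q=\mathrm{Tr}\,(\delta q^\dagger\delta q-\Theta\,qq^\dagger).$$

The left side integrates to zero, because $\int\mathrm{Tr}\,(v^2-q^\dagger q)=4\pi k/e^2$ is constant on $\mathcal M$. Substituting into (2.7) and using $qq^\dagger=v^2-2B/e^2$, we recover the formula of [13] in the form

$$g_{Z\bar Z}=v^2\int d^2x\ \mathrm{Tr}\,\Theta-\frac{4\pi}{e^2}\,\rho(\infty). \tag{4.1}$$

On the plane, the first term can also be expressed through the metric. Let $\xi$ generate the action $q(z)\mapsto q(z/\lambda)$ of $\lambda\in\mathbb C^*$ on moduli matrices. Its zero mode is

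$$\delta_\xi q=-zD_zq+\varepsilon q,\qquad b_\xi=-zB-2D_{\bar z}\varepsilon,$$

where $\varepsilon=h^{-1}(\partial_\lambda+z\partial_z)h$ at $\lambda=1$. The first equation shows that $\varepsilon$ decays exponentially. By (2.6), the terms containing $\varepsilon$ are then orthogonal to every zero mode. Hence

$$g_{Z\bar b}\,\bar\xi^b=-\int d^2x\ \bar z\,\mathrm{Tr}\Big(\frac{Bb}{e^2}+(D_zq)^\dagger\delta q\Big).$$

From (2.3),

$$\mathrm{Tr}\,(D_zq)^\dagger\delta q=\partial_{\bar z}\partial_Z\mathrm{Tr}\,q^\dagger q+\tfrac12\mathrm{Tr}\,(b\,qq^\dagger).$$

The first piece drops out on integrating by parts, again because $\int\mathrm{Tr}\,(v^2-q^\dagger q)$ is constant. The vortex equation then leaves

$$g_{Z\bar b}\,\bar\xi^b=-\frac{v^2}2\int d^2x\ \bar z\,\mathrm{Tr}\,b .$$

We differentiate with respect to $\bar Z$, use the last identity in (2.3), and integrate by parts once more:

$$\partial_{\bar Z}\big(g_{Z\bar b}\,\bar\xi^b\big)=v^2\int d^2x\ \mathrm{Tr}\,\Theta. \tag{4.2}$$

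The left side is the component of $\mathcal L_{\bar\xi}\,\omega$. The right side is real, so this form also equals $\mathcal L_\xi\,\omega$. Equations (4.1) and (4.2) together give (1.3).

For $N=1$ and $y=e$, combining (1.3) with (3.9) gives an exact relation between the two candidates for the magnetic field:

$$\mathrm{Ric}-\frac{e^2}{4\pi}\big(\mathcal L_\xi\,\omega-\omega\big)=-i\partial\bar\partial\log\frac{\det\Delta_2}{\det\Delta_0}. \tag{4.3}$$

They would coincide only if the vortex metric were an expanding Kähler–Ricci soliton. The obstruction is the analytic torsion of the complex (3.1).

## 5. Examples

### 5.1 A Pair of Abelian Vortices

Set $e^2v^2=1$ and $y=e$, and place the vortices at $\pm\sigma e^{i\theta}$. The kinetic energy is $2\pi v^2f^2(\sigma)(\dot\sigma^2+\sigma^2\dot\theta^2)$, and the two limiting fields are

$$\Omega_0=-\tfrac12\big(\sigma(\log f^2)'\big)'\,d\sigma\wedge d\theta,\qquad\Omega_\infty=\tfrac12\sigma^2(f^2)'\,d\sigma\wedge d\theta. \tag{5.1}$$

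In terms of Samols' function $b_S$, one has $f^2=1+(\sigma b_S)'/\sigma$ [19]. A potential for $\Omega_\infty$ is then

$$\big(1-\sigma b_S+\tfrac12\sigma(\sigma b_S)'\big)\,d\theta .$$

Equation (85) of [4] has the same structure, with $\frac14$ in place of $\frac12$. The coefficient $\frac12$ is the one that cancels the $O(\sigma^2)$ terms at coincidence, so the singularity noted in [6] is absent.

At large separation the mass dependence can be found explicitly. The rest of this subsection is a leading-order asymptotic calculation, based on the superposition approximation of Manton and Speight [20]. None of the preceding results relies on it.

A single vortex has the tail $B\simeq cK_0(r)$, and [20] gives $f^2\simeq1-4c^2K_0(2\sigma)$. From (5.1),

$$\Omega_0\simeq8c^2K_0(2\sigma)\,\sigma\,d\sigma\wedge d\theta,\qquad\Omega_\infty\simeq4c^2\sigma K_1(2\sigma)\,\sigma\,d\sigma\wedge d\theta. \tag{5.2}$$

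The second is larger by a factor of order $\sigma$. We now compute the term of this size at finite mass.

In these units $\Delta_0=-\partial_i^2+1-2B$ and $\Delta_2=-D_i^2+1-B$. The part of $\tau(s)$ linear in $B$ is fixed by the total flux. The quadratic part is the difference of a scalar bubble and the two-dimensional vacuum polarization:

$$\tau^{(2)}(s)=\frac1{2\pi}\int\frac{d^2p}{(2\pi)^2}\,|\tilde B(p)|^2\int_0^1dx\ \frac{1-x(1-x)}{1+s+x(1-x)p^2}.$$

The neighbourhoods of the cores contribute $O(K_0(2\sigma))$ to the interaction. The larger term comes from the region between them, where the two tails overlap and we may set $p^2=-1$. The overlap integral is

$$2c^2\int d^2x\ K_0(r_1)K_0(r_2)=4\pi c^2\sigma K_1(2\sigma).$$

With $w=1-x+x^2$, the separation-dependent part of $\tau$ is therefore

$$\tau(s)\simeq2c^2\sigma K_1(2\sigma)\int_0^1dx\ \frac w{w+s}.$$

Equation (3.9) gives $\rho(s)=\rho(0)+\partial_Z\partial_{\bar Z}(\tau(0)-\tau(s))$, and $\rho(0)$ is subleading by (5.2). Performing the average in (3.4), we find

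$$\Omega_m\simeq a(m)\,4c^2\sigma K_1(2\sigma)\,\sigma\,d\sigma\wedge d\theta,\qquad a(m)=\int_0^1\frac{|m|\,dx}{\sqrt{m^2+w}}=2|m|\operatorname{artanh}\frac1{2\sqrt{m^2+1}}. \tag{5.3}$$

The function $a$ rises monotonically from zero to one.

This provides a check on the whole construction. At $m=\infty$, the determinant calculation (5.3) reproduces the coefficient in (5.2), which came independently from (1.3) and the metric. The expansion $a=1-5/(12m^2)+\dots$ also agrees with (3.11).

### 5.2 A Single Non-Abelian Vortex

For $k=1$ the moduli space is $\mathbb C\times\mathbb{CP}^{N-1}$. Translations and the $SU(N)$ symmetry act transitively on it, so $Y(u)$ is constant and $\Omega_m=\Omega_0$ for every $m$. This is why the direct one-vortex calculation in [5] agreed with the index bundle. Formula (1.3) gives zero along $\mathbb C$ and $-e^2\omega/4\pi$ along $\mathbb{CP}^{N-1}$.

The same field is exact at finite level. The function $\int\mathrm{Tr}\,\phi^2$ is constant, so only the first term of (1.4) survives. It is an invariant form, and it vanishes along $\mathbb C$ because there $\mathbb F$ is pulled back from the plane. Its flux through a projective line is a Chern number, independent of $h$. The Dirac monopole term of [5] therefore receives no correction at any order in $\kappa$.

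### 5.3 Coincident Non-Abelian Vortices

Consider the axially symmetric vortex with moduli matrix

$$q=\mathrm{diag}(z^{k_1},\dots,z^{k_N}),\qquad\sum_ik_i=k.$$

Moduli matrices are identified under holomorphic row operations. A basis of its $kN$ deformations is therefore $\delta q_{ij}\propto z^l$, with $0\le l<k_j$.

Under $q(z)\mapsto q(z/\lambda)$, followed by a rescaling of the rows, this vortex is fixed and each deformation is multiplied by $\lambda^{k_i-l}$. Thus $\xi$ vanishes here, and $\partial_a\xi^b$ has eigenvalues $k_i-l$. By (1.3), the linearized equation of motion for each mode is $\ddot Z=-i\nu\dot Z$, with

$$\nu=\frac{\kappa e^2}{4\pi}\,(k_i-l-1),\qquad i,j=1,\dots,N,\quad0\le l<k_j. \tag{5.4}$$

At leading order in $\kappa$, every cyclotron frequency is an integer multiple of the topological mass $\kappa e^2/4\pi$. No knowledge of the vortex profile or of the metric is required.

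For $N=1$ the integers are $0,1,\dots,k-1$, where the zero describes translations. For $k=1$ they are $0$ and $N-1$ copies of $-1$, which describe precession in $\mathbb{CP}^{N-1}$. For $k,N\ge2$ both signs can occur. The magnetic field then has indefinite signature, and different internal motions of the same vortex circulate in opposite senses.

## References

[1] N. S. Manton, "A remark on the scattering of BPS monopoles", Phys. Lett. B 110 (1982) 54.

[2] A. Hanany and D. Tong, "Vortices, instantons and branes", hep-th/0306150; R. Auzzi, S. Bolognesi, J. Evslin, K. Konishi and A. Yung, "Nonabelian superconductors", hep-th/0307287.

[3] S. K. Kim and H. S. Min, "Statistical interactions between Chern-Simons vortices", Phys. Lett. B 281 (1992) 81; Y. Kim and K. Lee, "Vortex dynamics in self-dual Chern-Simons Higgs systems", hep-th/9211035.

[4] Y. Kim and K. Lee, "First and second order vortex dynamics", hep-th/0204111.

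[5] B. Collie and D. Tong, "The dynamics of Chern-Simons vortices", arXiv:0805.0602.

[6] L. S. Alqahtani and J. M. Speight, "Ricci magnetic geodesic motion of vortices and lumps", arXiv:1410.4698.

[7] R. J. Strilka, "Moduli-space dynamics and the interaction Lagrangian of self-dual Chern-Simons-Higgs vortices", arXiv:2612.20873.

[8] D. Quillen, "Determinants of Cauchy-Riemann operators over a Riemann surface", Funct. Anal. Appl. 19 (1985) 31; J.-M. Bismut and D. S. Freed, "The analysis of elliptic families I", Commun. Math. Phys. 106 (1986) 159.

[9] J.-M. Bismut, H. Gillet and C. Soulé, "Analytic torsion and holomorphic determinant bundles I–III", Commun. Math. Phys. 115 (1988) 49, 79, 301.

[10] A. J. Niemi and G. W. Semenoff, "Fermion number fractionization in quantum field theory", Phys. Rept. 135 (1986) 99.

[11] K. Yonekura, "Dai-Freed theorem and topological phases of matter", arXiv:1607.01873; Y. Choi and K. Ohmori, "Higher Berry phase of fermions and index theorem", arXiv:2205.02188.

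[12] D. Eriksson and N. M. Romão, "Kähler quantization of vortex moduli", arXiv:1612.08505.

[13] T. Perutz, "Symplectic fibrations and the abelian vortex equations", Commun. Math. Phys. 278 (2008) 289; J. M. Baptista, "On the $L^2$-metric of vortex moduli spaces", arXiv:1003.1296.

[14] M. Eto, Y. Isozumi, M. Nitta, K. Ohashi and N. Sakai, "Solitons in the Higgs phase: the moduli matrix approach", hep-th/0602170; "Manifestly supersymmetric effective Lagrangians on BPS solitons", hep-th/0602289.

[15] S. B. Gudnason and M. Eto, "The moduli space of non-Abelian vortices in Yang-Mills-Chern-Simons-Higgs theory", arXiv:2106.15483.

[16] A. Jaffe and C. Taubes, *Vortices and Monopoles*, Birkhäuser (1980).

[17] M. Dedushenko, "Remarks on Berry connection in QFT, anomalies, and applications", arXiv:2211.15680.

[18] D. V. Vassilevich, "Heat kernel expansion: user's manual", hep-th/0306138.

[19] T. M. Samols, "Vortex scattering", Commun. Math. Phys. 145 (1992) 149.

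[20] N. S. Manton and J. M. Speight, "Asymptotic interactions of critically coupled vortices", hep-th/0205307.
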